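# On the $n$-or-infinity conjecture for brake orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma\subset\mathbf R^{2n}$, $n\ge 3$, be a compact star-shaped reversible hypersurface which is real dynamically convex, for instance strictly convex, and whose Reeb chords are nondegenerate. We show that if $\Sigma$ carries more than $2n-3$ geometrically distinct brake orbits, then it carries infinitely many. Negative real Floquet multipliers and arbitrary resonances among the periods are allowed, and central symmetry is not required. For $n=3$ this settles the nondegenerate case of the $n$-or-infinity conjecture: there are exactly three or infinitely many brake orbits.

**Key words:** Brake orbit, Hofer–Zehnder conjecture, real dynamical convexity, Hörmander index, resonance

## 1 Introduction

Write the points of the standard symplectic space $(\mathbf R^{2n},\omega)$, $n\ge2$, as $(q,p)$. The anti-symplectic involution $N(q,p)=(q,-p)$ has the Lagrangian eigenspaces $L_0=\mathbf R^n\times\{0\}$ and $L_1=\{0\}\times\mathbf R^n$. We use the symbols $\omega,N,L_0,L_1$ in every dimension.

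Let $\Sigma$ be a smooth compact hypersurface, strictly star-shaped about the origin, with $N\Sigma=\Sigma$. Let $\varphi^t$ be the Reeb flow of $\frac12(q\,dp-p\,dq)|_\Sigma$, and put $\Lambda=\Sigma\cap L_0$. A *chord* is a solution of
$$c(t)=\varphi^t(c(0)),\quad 0\le t\le T,\qquad c(0),\,c(T)\in\Lambda, \tag{1.1}$$
with $T>0$. It is *nondegenerate* if $d\varphi^T(T_{c(0)}\Lambda)\cap T_{c(T)}\Lambda=\{0\}$. Since $N\varphi^tN=\varphi^{-t}$, a chord extends to a closed orbit $x$ with
$$x(-t)=Nx(t),\qquad x(t+2T)=x(t). \tag{1.2}$$
Such an orbit is a *brake orbit*. We write $\mathcal P(\Sigma)$ for the set of brake orbits, each taken with its minimal period and up to time translation.

**Definition 1.1.** *Let $\mathcal H(2n)$ be the set of hypersurfaces $\Sigma$ as above for which every chord $c$ is nondegenerate and satisfies*
$$i_{L_0}(c)\ge1,\qquad i_{L_1}(c)\ge1. \tag{1.3}$$

The indices are recalled in Section 2. Condition (1.3) is called *real dynamical convexity*, and it holds on every strictly convex reversible hypersurface [8]. Closed orbits which are not brake orbits are subject to no condition.

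Our main results are the following two theorems.

**Theorem 1.1.** *Let $n\ge3$ and $\Sigma\in\mathcal H(2n)$. If $\#\mathcal P(\Sigma)>2n-3$, then $\#\mathcal P(\Sigma)=\infty$.*

**Theorem 1.2.** *Every $\Sigma\in\mathcal H(6)$ carries exactly three or infinitely many geometrically distinct brake orbits.*

**Remark 1.1.** For $n\ge4$ we do not obtain the full dichotomy, since the values $n+1,\dots,2n-3$ are not excluded. Remark 5.1 shows where the method stops.

### 1.1 The $n$-or-infinity conjecture

Seifert [14] asked whether a potential well with $n$ degrees of freedom has at least $n$ brake orbits. A nonresonant harmonic oscillator has exactly $n$. The question studied here concerns the opposite inequality: does one more orbit force infinitely many? For convex hypersurfaces the expected answer is

$$\#\mathcal P(\Sigma)\in\{n,\infty\};$$

see Zhang and Liu [16]. This is the reversible counterpart of Franks' theorem [3] and of the Hofer–Zehnder conjecture.

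### 1.2 Some related results

In 1998, Hofer, Wysocki and Zehnder [7] proved that a dynamically convex hypersurface in $\mathbf R^4$ has two or infinitely many closed orbits. In 2016, Frauenfelder and Kang [4] proved the same alternative for brake orbits in $\mathbf R^4$. Both proofs use global surfaces of section.

In higher dimensions, Shelukhin [15] proved a homological form of the Hofer–Zehnder conjecture for Hamiltonian diffeomorphisms of $\mathbf{CP}^n$. Çineli, Ginzburg and Gürel [1] showed that a nondegenerate, dynamically convex, centrally symmetric hypersurface has $n$ or infinitely many closed orbits. They study closed orbits without this symmetry in [2].

The closest work is the recent paper of Gao and Li [5]. For $\Sigma\in\mathcal H(2n)$ with $\mathcal P(\Sigma)$ finite, they prove
$$\#\mathcal P(\Sigma)=n+\sum_{x\in\mathcal P(\Sigma)}\delta(x),\qquad \delta(x)=|i_{L_0}(c^2)-i_{L_0}(\bar c^{\,2})|, \tag{1.4}$$
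where $c$ and $\bar c$ are the two halves of $x$. They show that the *discrepancy* $\delta(x)$ vanishes unless $x$ has a negative real Floquet multiplier. The conjecture for $\mathcal H(2n)$ follows when no such multipliers occur. In general, (1.4) gives no upper bound for $\#\mathcal P(\Sigma)$, because the sum runs over all the orbits. We use their Floer-theoretic results as stated in Theorem 2.1 below, and we bound this sum.

### 1.3 Some consequences and the main ingredient

Theorems 1.1 and 1.2 apply directly to convex potential wells.

**Corollary 1.1.** *Let $U\in C^\infty(\mathbf R^n)$, $n\ge3$, satisfy $U(0)=0$, $U'(0)=0$ and $U''>0$. Let $h>0$, and suppose that all brake orbits of $\ddot q+U'(q)=0$ with energy $h$ are nondegenerate, together with their iterates. If their number is finite, it is at most $2n-3$. For $n=3$ it is three or infinite.*

If $x\in\mathcal P(\Sigma)$ has minimal period $2a$, we call $1/a$ its *frequency*. Let $V$ be the set of frequencies. When $\Sigma\in\mathcal H(2n)$ and $\mathcal P(\Sigma)$ is finite, distinct orbits have frequencies with irrational ratio. We then label orbits by their frequencies and write $\delta_v$ for the discrepancies.

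An orbit is *irrationally elliptic* if its linearized return map is symplectically conjugate to a direct sum of irrational rotations.

**Theorem 1.3.** *Let $\Sigma\in\mathcal H(2n)$ have finitely many brake orbits. Then at least $\dim_{\mathbf Q}\operatorname{span}_{\mathbf Q}V$ of them are irrationally elliptic.*

The existence of two such orbits, without nondegeneracy, is Theorem C of [5].

For $b\in V$, let $S_b$ be the list which contains, for each $v\in V\setminus\{b\}$, the number $v$ once and the number $-v/2$ exactly $\delta_v$ times. Two entries of $S_b$ form a *resonant pair* if their sum lies in $\mathbf Zb$. Repeated numbers count as different entries. The three theorems above are deduced from the following one, which says that each surplus orbit forces a resonance at every orbit.

**Theorem 1.4.** *Let $\Sigma\in\mathcal H(2n)$ have exactly $n+\Delta<\infty$ brake orbits. Then for every $b\in V$ the list $S_b$ contains $\Delta$ disjoint resonant pairs. If it does not contain $\Delta+1$ disjoint resonant pairs, then the orbit of frequency $b$ is irrationally elliptic or $\delta_b>0$.*

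To prove this we compute the indices of the iterated chords twice, from the actions and from the Floquet multipliers. The idea of reading multipliers from iterated indices appears, for periodic orbits, in [6] and [1]. We combine it with a bound for a Hörmander index by the non-elliptic part of the return map, of the kind proved by Liu and Zhang [10].

Throughout, $[y]$ is the integer part of $y$, and $\operatorname{sgn}$ is the signature of a quadratic form.

## 2 Index theory and Floer homology of chords

Put $m=n-1$. Let $\mu(\ell,\ell')$ be the Robbin–Salamon index [13] of a pair of Lagrangian paths. It is invariant under homotopies with fixed ends and under applying one symplectic path to both arguments. It changes sign when the arguments are exchanged, and also when $N$ is applied to both.

Given a chord $c:[0,T]\to\Sigma$, choose a half-disc in $\Sigma$ bounded by $c$ and an arc in $\Lambda$. Trivialize the contact structure over it so that, along this arc, the differential of the involution becomes $N$. The linearized flow is then a path $\Phi$ in $\mathrm{Sp}(2m)$ starting at $I$. As in [5], for $j=0,1$ set
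$$\nu_{L_j}(c)=\dim(\Phi(T)L_j\cap L_j),\qquad i_{L_j}(c)=\mu(\Phi L_j,L_j)-\tfrac12\big(m+\nu_{L_j}(c)\big).$$

Let $x\in\mathcal P(\Sigma)$ have minimal period $2a$. Its halves are $c=x|_{[0,a]}$ and $\bar c(t)=Nc(a-t)$. The iterate $c^k$ is the chord of duration $ka$ starting at $c(0)$, and $\bar c^{\,k}$ is defined likewise. Trivializations are extended by reflection. Thus, if $\Phi$ is the path of $c$ and $P=\Phi(a)$, the path of $\bar c$ is $N\Phi(a-t)P^{-1}N$. The return maps at $c(0)$ and $\bar c(0)$ are
$$M=NP^{-1}NP,\qquad \bar M=PNP^{-1}N=PMP^{-1}. \tag{2.1}$$

For $0<\theta<\frac12$, let $f(\theta)$ be Long's index of the path of $c^2$ at the point $e^{2\pi\sqrt{-1}\theta}$ of the unit circle, and put
$$\nu(\theta)=\dim_{\mathbf C}\ker\big(M-e^{2\pi\sqrt{-1}\theta}I\big).$$
The function $f$ is locally constant where $\nu=0$. The splitting numbers $f(\theta\pm0)-f(\theta)$ lie in $[0,\nu(\theta)]$; see Chapter 9 of [11]. Hence
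$$s_\theta:=f(\theta-0)-f(\theta+0)\quad\text{satisfies}\quad |s_\theta|\le\nu(\theta). \tag{2.2}$$

**Lemma 2.1.** (Bott-type formulas, [9]) *Let $k_0\in\{1,2\}$ have the parity of $k$. Then*
$$i_{L_0}(c^k)=i_{L_0}(c^{k_0})+\sum_{0<j<k/2}f(j/k),\qquad \nu_{L_0}(c^k)=\nu_{L_0}(c^{k_0})+\sum_{0<j<k/2}\nu(j/k).$$

For two sequences, write $A_k\sim B_k$ if there are constants $\alpha,\beta,\beta'$ with $A_k-B_k=\alpha k+\beta+\beta'(-1)^k$ for all $k\ge1$.

**Lemma 2.2.** *Suppose that all $c^k$ are nondegenerate. Then every $\theta\in(0,\frac12)$ with $\nu(\theta)>0$ is irrational, and*
$$i_{L_0}(c^k)\sim\sum_\theta s_\theta\,[k\theta].$$

**Proof.** If $\theta=j/k$ and $\nu(\theta)>0$, then $c^k$ is degenerate by Lemma 2.1. This proves the first assertion. In particular
$$f(j/k)=f(\tfrac12-0)+\sum_{\theta>j/k}s_\theta .$$
The sum over $0<j<k/2$ equals $f(\frac12-0)[(k-1)/2]+\sum_\theta s_\theta[k\theta]$. Now apply Lemma 2.1. ∎

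We next state the results of Gao and Li that we need. An *action* is the duration of a chord.

**Theorem 2.1.** ([5]) *Let $\Sigma\in\mathcal H(2n)$ have finitely many brake orbits.*

*(i) For every $t>0$, the wrapped Floer homology over $\mathbf F_2$ with action below $t$ is one-dimensional. Its degree $d(t)$ is constant between consecutive actions. Each action belongs to exactly one iterated brake orbit.*

*(ii) Let $x\in\mathcal P(\Sigma)$ have period $2a$ and halves $c,\bar c$. The difference $i_{L_0}(c^k)-i_{L_0}(\bar c^{\,k})$ is zero for odd $k$, and it has one and the same value for all even $k$.*

*(iii) Name the halves so that $i_{L_0}(c^2)\le i_{L_0}(\bar c^{\,2})$. Then for all $k\ge1$,*
$$d(ka+0)=i_{L_0}(c^k),\qquad d(ka-0)+1=i_{L_0}(\bar c^{\,k}).$$

*(iv) Formula (1.4) holds.*

In [5], part (i) is Proposition 2.4, since a nondegenerate chord has nonzero local homology. Part (ii) is (2.2) and the paragraph following it, and part (iv) is Theorem B(ii).

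Part (iii) combines two statements of [5]. By the exact sequence (2.10) and Proposition 2.6(i), the numbers $d(ka+0)$ and $d(ka-0)+1$ are the two chord indices in some order. The order is given by Corollary 3.7. It is obtained by starting at the odd part of $k$ with Lemma 2.8 and applying Proposition 3.1 at each doubling.

By (i), the ratio of the frequencies of two distinct orbits is irrational, as asserted in Section 1.3.

## 3 The discrepancy as a signature

For a brake orbit $x$, let $\kappa(x)$ be the total algebraic multiplicity of the eigenvalues of $M$ in the open upper half-plane. By (2.2),
$$\sum_\theta|s_\theta|\le\sum_\theta\nu(\theta)\le\kappa(x). \tag{3.1}$$

We show that $\delta(x)$ and $\kappa(x)$ compete for the same $n-1$ dimensions. This estimate is a variant of Lemma 3.7 in the arXiv version of [10], and a signature formula for $\delta$ is also given in Appendix B of [5]. We include short proofs in the form that we need.

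**Lemma 3.1.** *Suppose that $c^2$ and $\bar c^{\,2}$ are nondegenerate. Then*
$$B(z,w)=\omega\big(N(I+M)z,w\big)$$
*is a nondegenerate symmetric form on $\mathbf R^{2m}$, and $\delta(x)=\frac12|\operatorname{sgn}B|$.*

**Proof.** We proceed in two steps.

**Step 1.** We express the difference of the two indices in terms of $\Phi$.

The path of $\bar c$ is homotopic with fixed ends to $\Psi=N\Phi^{-1}N$. The path of $c^2$ is therefore homotopic to the pointwise product $\Psi\Phi$. With $\ell=\Phi L_0$ we have
$$\mu(\Psi\Phi L_0,L_0)=\mu(\ell,N\ell),\qquad \ell\cap N\ell=(\ell\cap L_0)\oplus(\ell\cap L_1).$$
After a homotopy, we may assume that all crossings of $\ell$ with $L_0$ and $L_1$ are regular. Let $Q$ be the quadratic form on $\ell(t)$ which represents $\dot\ell(t)$. The crossing form of the pair $(\ell,N\ell)$ at $z=z_0+z_1$, with $z_j\in\ell\cap L_j$, is
$$Q(z)+Q(Nz)=2Q(z_0)+2Q(z_1).$$
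This gives the doubling formula (compare [12])
$$\mu(\Psi\Phi L_0,L_0)=\mu(\Phi L_0,L_0)+\mu(\Phi L_0,L_1).$$

The same formula holds with $\Phi$ and $\Psi$ exchanged. Moreover,
$$\mu(\Psi L_0,L_j)=-\mu(\Phi^{-1}L_0,L_j)=\mu(\Phi L_j,L_0).$$
Subtracting the two doubling formulas, we get
$$i_{L_0}(c^2)-i_{L_0}(\bar c^{\,2})=\mu(\Phi L_0,L_1)-\mu(\Phi L_1,L_0). \tag{3.2}$$

**Step 2.** We evaluate (3.2).

Equip $\mathbf R^{2m}\times\mathbf R^{2m}$ with $\Omega=(-\omega)\oplus\omega$. The Lagrangians $W_0=L_0\times L_1$ and $W_1=L_1\times L_0$ are complementary. By Theorem 3.2 of [13], the right side of (3.2) equals
$$\mu(\operatorname{Gr}\Phi,W_0)-\mu(\operatorname{Gr}\Phi,W_1).$$
This is a Hörmander index, so it depends only on the ends $\operatorname{Gr}I$ and $\operatorname{Gr}P$ (Theorem 3.5 of [13]).

Both ends are transverse to $W_0$ and $W_1$. This is clear for $\operatorname{Gr}I$. If $z\in L_0$ and $Pz\in L_1$, then $Mz=-z$ by (2.1), so $z=0$ because $c^2$ is nondegenerate. If $z\in L_1$ and $Pz\in L_0$, then $\bar MPz=-Pz$, so $z=0$ because $\bar c^{\,2}$ is nondegenerate.

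A Lagrangian $G$ transverse to $W_1$ is the graph of a symmetric form over $W_0$. Up to a fixed sign, this form is $Q_G(g)=\Omega(g_0,g_1)$, where $g=g_0+g_1\in G$ and $g_j\in W_j$. It is nondegenerate exactly when $G$ is also transverse to $W_0$. Join the two ends by interpolating their forms linearly. This path stays transverse to $W_1$, so the localization property of $\mu$ gives
$$\delta(x)=\tfrac12\big|\operatorname{sgn}Q_{\operatorname{Gr}P}-\operatorname{sgn}Q_{\operatorname{Gr}I}\big|.$$

For $z=(q,p)$ and $Pz=(\hat q,\hat p)$ we compute
$$Q_{\operatorname{Gr}P}(z,Pz)=-q\cdot p-\hat q\cdot\hat p=-\tfrac12\big(\omega(Nz,z)+\omega(NPz,Pz)\big).$$
Since $NM=P^{-1}NP$, we have $B(z,w)=\omega(Nz,w)+\omega(NPz,Pw)$. Thus $B$ is symmetric, and $Q_{\operatorname{Gr}P}$ corresponds to $-\frac12B$. Finally, $Q_{\operatorname{Gr}I}=-2q\cdot p$ has signature zero. ∎

**Lemma 3.2.** *Under the same assumption, $\delta(x)+\kappa(x)\le n-1$.*

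**Proof.** From $NM=M^{-1}N$ we obtain
$$B(Mz,w)=\omega\big(M^{-1}N(I+M)z,w\big)=B(z,Mw).$$
Extend $B$ complex bilinearly. Generalized eigenspaces of $M$ for distinct eigenvalues are then $B$-orthogonal.

Let $F$ be the sum of the generalized eigenspaces for the eigenvalues in the open upper half-plane. The eigenvalues of $M$ on $\bar F$ lie in the lower half-plane, so the Hermitian form $B(z,\bar w)$ vanishes on $F$. This form is nondegenerate on $\mathbf C^{2m}$, and $\dim F=\kappa(x)$. Hence its positive and negative indices are both at least $\kappa(x)$. It follows that $|\operatorname{sgn}B|\le2m-2\kappa(x)$, and Lemma 3.1 completes the proof. ∎

## 4 Resonances among the frequencies

We need the following elementary independence property of floor functions.

**Lemma 4.1.** *Let $\Theta\subset(0,\frac12)$ be a finite set of irrational numbers. If $\sum_{\theta\in\Theta}t_\theta[k\theta]\sim0$, then all $t_\theta$ vanish.*

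**Proof.** Suppose not, and discard the $\theta$ with $t_\theta=0$. Put $\psi(y)=y-[y]-\frac12$. The sequence $\sum_\theta t_\theta\psi(k\theta)$ is bounded and equivalent to $0$. Hence
$$\sum_\theta t_\theta\psi(k\theta)=\beta+\beta'(-1)^k. \tag{4.1}$$

The Fourier coefficients of $\psi$ are $\hat\psi(0)=0$ and $\hat\psi(j)=-1/(2\pi\sqrt{-1}\,j)$. For irrational $\theta$ and any $\theta_0$,
$$\lim_{K\to\infty}\frac1K\sum_{k=1}^K\psi(k\theta)e^{-2\pi\sqrt{-1}k\theta_0}=\sum_{j:\ j\theta\equiv\theta_0\ (\mathrm{mod}\ 1)}\hat\psi(j), \tag{4.2}$$
where the sum on the right has at most one term. Indeed, (4.2) is clear for trigonometric polynomials. It extends to $\psi$ by approximation in $L^1$, because the sequence $k\theta$ is equidistributed modulo $1$.

Choose $\theta_0\in\Theta$ which is not congruent to any $j\theta$ with $\theta\in\Theta$ and $|j|\ge2$. Such an element exists. Otherwise these congruences would form a cycle, giving $\theta\equiv J\theta$ with $|J|\ge2$ for some irrational $\theta$. Also, $\theta_0\equiv\pm\theta$ holds only for $\theta=\theta_0$ and the plus sign, since $\Theta\subset(0,\frac12)$.

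Averaging (4.1) against $e^{-2\pi\sqrt{-1}k\theta_0}$ now gives $t_{\theta_0}\hat\psi(1)=0$, a contradiction. ∎

**Proof of Theorem 1.4.** By Theorem 2.1(ii) and (iii), the degree $d$ jumps at the action $k/v$ by $1$ if $k$ is odd, and by $1-\delta_v$ if $k$ is even. By (i) these actions are all distinct. Therefore, for a constant $d_0$,
$$d(t+0)=d_0+\sum_{v\in V}\big([tv]-\delta_v[tv/2]\big). \tag{4.3}$$

Let $x$ have frequency $b$, and name its halves as in Theorem 2.1(iii). Put $t=k/b$ in (4.3). The term with $v=b$ is equivalent to $0$. For $v\ne b$ the ratio $v/b$ is irrational, so $-[kv/2b]=[-kv/2b]+1$. Thus
$$i_{L_0}(c^k)\sim\sum_{w\in S_b}[kw/b]. \tag{4.4}$$

Each $w/b$ is congruent modulo $1$ to $\theta$ or to $-\theta$ for a unique irrational $\theta\in(0,\frac12)$. Accordingly, $[kw/b]\sim\pm[k\theta]$. Let $n_\pm(\theta)$ count the entries with $w/b\equiv\pm\theta$. Comparing (4.4) with Lemma 2.2 and applying Lemma 4.1, we get
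$$s_\theta=n_+(\theta)-n_-(\theta).$$

Two entries are resonant exactly when they have the same $\theta$ and opposite signs. So the largest number of disjoint resonant pairs in $S_b$ is $R_b=\sum_\theta\min\{n_+(\theta),n_-(\theta)\}$.

By (1.4) we have $\sum_v\delta_v=\Delta$. Hence $S_b$ has $n+\Delta-1$ positive entries and $\Delta-\delta_b$ negative entries, and
$$\sum_\theta|s_\theta|=\#S_b-2R_b=(n-1-\delta_b)+2(\Delta-R_b). \tag{4.5}$$
By (3.1) and Lemma 3.2, the left side is at most $n-1-\delta_b$. Thus $R_b\ge\Delta$.

Finally, suppose $R_b=\Delta$ and $\delta_b=0$. Then (4.5), (3.1) and Lemma 3.2 give $\sum_\theta\nu(\theta)=n-1$. So $M$ is diagonalizable, with eigenvalues $e^{\pm2\pi\sqrt{-1}\theta}$ for irrational $\theta$. Such a symplectic matrix is symplectically conjugate to a direct sum of irrational rotations. ∎

## 5 Proofs of Theorems 1.1–1.3

In this section $\Sigma\in\mathcal H(2n)$ has $r=n+\Delta<\infty$ brake orbits. We use repeatedly that distinct elements of $V$ have irrational ratio. In particular, $V$ never contains both $v$ and $2v$, and the sum of two entries of a list $S_b$ is never zero.

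Let $E=\operatorname{span}_{\mathbf Q}V\subset\mathbf R$. Call $e\in V$ *extreme* if some $\mathbf Q$-linear map $g:E\to\mathbf R$ satisfies
$$g(e)=0,\qquad g(v)>0\quad\text{for all }v\in V\setminus\{e\}. \tag{5.1}$$

**Lemma 5.1.** *There are at least $\dim_{\mathbf Q}E\ge2$ extreme frequencies. If $e$ is extreme, then each resonant pair in $S_e$ has one positive and one negative entry, $\delta_e=0$, and the orbit of frequency $e$ is irrationally elliptic.*

**Proof.** Since $r\ge2$, we have $\dim_{\mathbf Q}E\ge2$. The polyhedral cone generated by $V$ in $E\otimes_{\mathbf Q}\mathbf R$ has full dimension. It contains no line, because the functional induced by the inclusion $E\subset\mathbf R$ is positive on $V$. It therefore has at least $\dim_{\mathbf Q}E$ extremal rays. Each of them contains exactly one element of $V$ and is cut out by a supporting functional. This gives (5.1).

The map $g$ vanishes on the sum of a resonant pair in $S_e$. It is positive on the positive entries and negative on the negative ones, so each pair has one entry of each sign. Hence $R_e\le\Delta-\delta_e$. By Theorem 1.4 we conclude that $\delta_e=0$, that $R_e=\Delta$, and that the orbit is irrationally elliptic. ∎

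**Proof of Theorem 1.3.** This is contained in Lemma 5.1. ∎

**Lemma 5.2.** *If $\Delta\ge1$, then $r\ge2\Delta+3$.*

**Proof.** Assume that $r\le2\Delta+2$. We distinguish two cases.

**Case 1.** $\Delta=1$.

Here $r\le4$, and exactly one frequency has nonzero discrepancy. Write this frequency as $2y$. All entries of $S_{2y}$ are positive, so by Theorem 1.4 there are two further frequencies $v_1,v_2$ with
$$v_1+v_2=2jy,\qquad j\in\mathbf Z,\quad j\ge1.$$

By Lemma 5.1, $2y$ is not extreme, while at least two frequencies are. Since $r\le4$, one of $v_1,v_2$ is extreme, say $v_1$. Then $S_{v_1}$ has a resonant pair $\{w,-y\}$ with $w\in V\setminus\{v_1\}$. The choice $w=2y$ would give $y\in\mathbf Zv_1$, and $w=v_2$ would give $(2j-1)y\in\mathbf Zv_1$. Both are impossible. So $w$ is a fourth frequency, and $w=y+lv_1$ with an integer $l\ne0$.

The homomorphism $\mathbf Zy\oplus\mathbf Zv_1\to\mathbf Z$ defined by $y\mapsto1$ and $v_1\mapsto2j$ vanishes on $v_2$. It sends the four entries $2y,\ v_1,\ w,\ -y$ of $S_{v_2}$ to
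$$2,\qquad2j,\qquad1+2jl,\qquad-1.$$
No two of these integers have sum zero. Thus $S_{v_2}$ has no resonant pair, contrary to Theorem 1.4.

**Case 2.** $\Delta\ge2$.

Fix an extreme frequency $e$ and a map $g$ as in (5.1). Order $E$ by declaring $w\succ0$ if $g(w)>0$, or if $g(w)=0$ and $w>0$. This is a total order, compatible with addition and with multiplication by positive rationals. All frequencies are positive in this order, and $e$ is the smallest. Let $u$ be the largest.

The entries of $S_u$ lie strictly between $-u/2$ and $u$ in this order. A resonant pair in $S_u$ therefore consists of two positive entries with sum $u$. By Theorem 1.4, the set
$$V_0=\{v\in V: u-v\in V\}$$
has at least $2\Delta$ elements. Its cardinality is even, and $u\notin V_0$. Hence $\#V_0=2\Delta$, and the set $Z=V\setminus(V_0\cup\{u\})$ has at most one element.

Let $s$ be the smallest element of $V_0$, and let $b=u-s$ be the largest. Then $u\prec2b$. The set $V_1=V_0\setminus\{s,b\}$ has $2\Delta-2\ge2$ elements and is invariant under $v\mapsto u-v$.

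**Claim 5.1.** *In a family of disjoint resonant pairs in $S_b$, at most $\Delta-2$ pairs have both entries coming from $V_0\cup\{u\}$.*

*Proof of Claim 5.1.* First, no two frequencies $v,v'\in(V_0\cup\{u\})\setminus\{b\}$ satisfy $v+v'=2b$. Otherwise one of them would exceed $b$ and hence equal $u$. The other would be $u-2s\in V_0$, which gives $2s\in V$.

We now examine the three kinds of resonant pairs coming from these frequencies.

- For a pair $\{-v/2,-v'/2\}$, the sum lies strictly between $-2b$ and $0$. So $v+v'=2b$, which was just excluded.
- For a pair $\{v,-v'/2\}$, the sum is nonzero and lies strictly between $-b$ and $2b$, so it equals $b$. Then $v\succ b$, so $v=u$ and $v'=2s$. This is impossible.
- For a pair $\{v,v'\}$, we have $0\prec v+v'\prec u+b\prec3b$. The value $2b$ is excluded, so $v+v'=b$.

Only the third kind occurs. In that case $v,v'\in V_0$, with $v+s=u-v'\in V$ and $v'+s=u-v\in V$. Since $2s\notin V$, neither $v$ nor $v'$ equals $s$. Thus $v,v'\in V_1$, and then also $v+s,\,v'+s\in V_1$. So the largest element of $V_1$ belongs to no such pair. At most $2\Delta-3$ entries are available, which proves the claim.

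By Theorem 1.4 and Claim 5.1, there are two disjoint resonant pairs in $S_b$, each with an entry coming from $Z$. So $Z=\{z\}$. The entry $z$ occurs only once, so one of these pairs contains $-z/2$. In particular $\delta_z>0$.

Suppose the partner of $-z/2$ were a positive entry $v$. As above we would have $v-z/2=b$, so $v\in\{u,z\}$. This gives $z=2s$ or $z=2b$, and both are impossible. The partner is therefore a negative entry $-v/2$, and
$$z+v=2b,\qquad v\in V\setminus\{b,z\}. \tag{5.2}$$

Since $\delta_e=0<\delta_z$ and $e\ne u$, we have $e\in V_0$. Hence $s=e$ and $g(b)=g(u)=\max_Vg$. By (5.2), $g(v)=g(u)$. If $v\in V_0$, then $u-v$ is a frequency on which $g$ vanishes. This means $u-v=e$, that is, $v=b$, which is excluded. Thus $v=u$, and
$$u-z=2e,\qquad u-v'\in V\quad\text{for all }v'\in V\setminus\{u,z\}. \tag{5.3}$$

By (5.3), $u$ is the largest element of $V$ in the usual order of $\mathbf R$. Moreover, $z$ is the only frequency other than $u$ whose difference from $u$ is not a frequency. So $u$ and $z$ do not depend on the choice of $e$, and every extreme frequency equals $(u-z)/2$. This contradicts Lemma 5.1, which provides at least two extreme frequencies. ∎

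**Proof of Theorem 1.1.** Suppose that $r=\#\mathcal P(\Sigma)$ is finite. By (1.4), $r=n+\Delta$ with $\Delta\ge0$. If $\Delta=0$, then $r=n\le2n-3$. If $\Delta\ge1$, Lemma 5.2 gives $n+\Delta\ge2\Delta+3$. Hence $\Delta\le n-3$, and again $r\le2n-3$. ∎

**Proof of Theorem 1.2.** If $\mathcal P(\Sigma)$ is finite, it has at least three elements by (1.4) and at most three by Theorem 1.1. ∎

**Remark 5.1.** For $n=4$, Theorem 1.1 leaves the values $4$, $5$ and $\infty$. The resonance condition of Theorem 1.4 cannot exclude $5$. Take $\alpha,\beta>0$ with irrational ratio, and let
$$V=\{\alpha,\ \beta,\ \alpha+2\beta,\ 2\alpha+2\beta,\ 2\alpha+3\beta\},$$
with discrepancy $1$ at $2\alpha+2\beta$ and $0$ elsewhere. Each list then contains a resonant pair:

| $b$ | resonant pair in $S_b$ |
|---|---|
| $\alpha$ | $\beta,\ -(\alpha+\beta)$ |
| $\beta$ | $\alpha,\ -(\alpha+\beta)$ |
| $\alpha+2\beta$ | $2\alpha+3\beta,\ -(\alpha+\beta)$ |
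| $2\alpha+2\beta$ | $\alpha,\ \alpha+2\beta$ |
| $2\alpha+3\beta$ | $\beta,\ 2\alpha+2\beta$ |

We do not know whether any hypersurface realizes these data.
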